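\documentclass[a4paper]{article}
\usepackage[hmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\conf}[1]{\langle #1\rangle}
\newcommand{\nil}{\varepsilon}
\newcommand{\dn}{{\downarrow}}
\newcommand{\op}[1]{\mathit{#1}}
\newcommand{\cons}[1]{\mathbin{:_{#1}}}
\newcommand{\tcons}[2]{\mathbin{:_{#1}^{#2}}}
\newcommand{\stamp}[2]{\lceil #1\rceil_{#2}}

\title{Concurrent Collapsible Pushdown Systems\\ without Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-stack collapsible pushdown systems model concurrent programs with
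higher-order recursion. Hague proved that, for ordered, phase-bounded and
scope-bounded systems, control state reachability is decidable and the
configurations that can reach a control state form an effectively regular set.
We give a short, self-contained proof that treats the three classes together.
One substitution lemma bounds the Myhill--Nerode index of the set in question,
and a search of a finite quotient then computes it. The proof also covers
arbitrary regular targets and scope-bounding without rounds.
\end{abstract}

\section{Introduction}

A program with several recursive threads can be modelled by a finite control
with several stacks. Since two stacks can simulate a Turing machine, one
analyses only the runs that obey some discipline. Three standard choices are
the ordered~\cite{BCCC96,ABH08}, phase-bounded~\cite{LMP07} and
scope-bounded~\cite{LN11} runs. When the threads call higher-order procedures,
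the stacks become those of collapsible pushdown systems (CPDS)~\cite{HMOS08}.

Hague~\cite{H13} solved the control state reachability problem, and its global
version, for CPDSs under all three disciplines. His proofs extend the
saturation method of Broadbent et al.~\cite{BCHS12}. The ordered and
phase-bounded cases go through extended CPDSs and transition automata. The
scope-bounded case uses layered automata, and relies on the termination of the
counter-example generation algorithm of~\cite{BCHS13}. The simplest proof we
know for the ordered case is due to Clemente, Parys, Salvati and
Walukiewicz~\cite{CPSW15} (see also~\cite{C14}), who encode it into ordered
tree-pushdown systems and saturate alternating tree automata. They remark that
phase-bounding can be encoded too, but that they do not know how to treat
scope-bounding. Each of these proofs builds an automaton by adding transitions,
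and must then show that the construction is sound and complete.

Here we avoid that construction. A buried substack affects a run only by being
uncovered. So all that matters about it is its \emph{profile}: the set of
surroundings in which, once uncovered, it leads to the target. When an
order-$k$ substack of stack $i$ is uncovered in an ordered system, the
surroundings consist of substacks of higher order on stack $i$, and of the
stacks after $i$. By downward induction on $(i,k)$ there are boundedly many
profiles. We develop this idea as follows.
\begin{enumerate}
\item We bound the index of the backward reachable set of an ordered CPDS whose
  links may expire (\S\ref{sec:timed}), and show that such a bound suffices to
  compute the set.
\item We deduce Hague's three theorems (Theorems 5.1, F.1 and 6.1 of the full
  version of~\cite{H13}), for arbitrary regular targets. In the ordered case
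  nothing expires (\S\ref{sec:ordered}). A single phase is an ordered system
  (\S\ref{sec:phase}). A thread of a scope-bounded system is an ordered system
  with one stack (\S\ref{sec:scope}). The last argument also handles the relaxed
  scope-bounding of~\cite{LN12,LNP20}, about which~\cite{H13} asks.
\end{enumerate}
No earlier result on pushdown systems is used, not even for a single stack. Our
algorithms are slower than the saturation algorithms, however, and we do not
recover the complexity estimates that accompany the theorems in~\cite{H13}.

Several ingredients have precedents. The substitution lemma is in the style of
Milner's context lemma~\cite{M77}. Summarising a buried stack by the control
states that win from it is familiar from pushdown games~\cite{Ca02,S03} and
their higher-order versions~\cite{CHMOS08}, and profiles are a semantic
counterpart of the types of stacks in~\cite{KP12}. The ranking of substacks is
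the one behind the ordering condition of~\cite{CPSW15}. Looking a bounded number
of rounds ahead is the idea of Hague's layers, and describing a thread by its
context switches follows La Torre and Parlato~\cite{LP12}. Finite quotients of
terms are used as abstractions of higher-order systems by Kobayashi and
Li~\cite{KL15}. What we add is a direct bound on the index, uniform enough to
replace saturation in all three cases.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Collapsible Stacks}
We use the annotated stacks of~\cite{BCHS12,H13}, written as terms. Fix an
order $n\ge1$ and a finite alphabet $\Sigma$. \emph{Stacks} are the finite terms
built by the following constructors, where $1\le k\le n$.
\begin{itemize}
\item The list $\nil_k$ with no elements has order $k$.
\item If $u$ has order $k-1$ and $v$ has order $k$, then $u\cons{k}v$ has order
  $k$.
\item If $a\in\Sigma$ and $u$ has order at least $1$, then the annotated
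  character $a^u$ has order $0$.
\end{itemize}
We say that $u\cons{k}v$ has a \emph{link} with \emph{target} $v$, and that
$a^u$ has a link with target $u$. Bracketing to the left, every order-$k$ stack
has exactly one of the forms
\[
  a^{v_0}\cons{1}v_1\cons{2}\cdots\cons{k}v_k
  \qquad\text{or}\qquad
  \nil_j\cons{j+1}v_{j+1}\cons{j+2}\cdots\cons{k}v_k .
\]
The displayed $v$'s are its \emph{components}. Replacing each component by a hole
of the same order leaves its \emph{skeleton}. There are finitely many skeletons,
each with at most $n+1$ holes.

\paragraph{Operations}
Let $w=a^{v_0}\cons{1}v_1\cdots\cons{n}v_n$. We call $a$ its \emph{top
character}, and write $s_k=a^{v_0}\cons{1}v_1\cdots\cons{k}v_k$ for its topmost
order-$k$ stack. For $x$ of order $k$, let
$w[x]=x\cons{k+1}v_{k+1}\cdots\cons{n}v_n$ be the result of replacing $s_k$ by
$x$. The operations, for $b\in\Sigma$ and $1\le k\le n$, are
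\begin{align*}
  \op{noop}(w)&=w, &
  \op{push}^k_b(w)&=w[\,b^{v_k}\cons{1}s_1], &
  \op{pop}_k(w)&=w[v_k],\\
  \op{rew}_b(w)&=w[\,b^{v_0}], &
  \op{copy}_k(w)&=w[\,s_{k-1}\cons{k}s_k], &
  \op{collapse}_k(w)&=w[v_0],
\end{align*}
where $\op{collapse}_k$ requires $v_0$ to have order $k$. The operations
$\op{pop}_k$ and $\op{collapse}_k$ are \emph{consuming}. They \emph{follow} the
link to $v_k$ and to $v_0$ respectively.

We fix $\bot\in\Sigma$, and call
$\bot_n=\bot^{\nil_n}\cons{1}\nil_1\cdots\cons{n}\nil_n$ the \emph{empty} stack.

\section{Multi-Stack CPDSs}

\begin{definition}[Multi-Stack CPDS]
A \emph{multi-stack CPDS} $\cC=(\cP,\Sigma,\cR_1,\dots,\cR_m)$ has a finite set
$\cP$ of control states and finite sets $\cR_i$ of rules $(p,a,o,p')$, where $o$
is an operation. A \emph{configuration} $\conf{p,w_1,\dots,w_m}$ consists of a
control state and $m$ stacks of order $n$. A rule $(p,a,o,p')\in\cR_i$ applies to
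it if $w_i$ has top character $a$ and $o(w_i)$ is defined. The rule changes $p$
to $p'$ and $w_i$ to $o(w_i)$.
\end{definition}

\begin{definition}[Ordered CPDS]
An \emph{ordered CPDS} is a multi-stack CPDS in which a consuming rule of $\cR_i$
may be applied only if $w_1,\dots,w_{i-1}$ are all empty.
\end{definition}

The other two disciplines are defined in \S\ref{sec:phase} and
\S\ref{sec:scope}. We write $\Pre(T)$ for the set of configurations with a
transition into $T$, and $\Pre^*(T)$ for those with a permitted run into $T$.

A \emph{congruence} is an equivalence on stacks that relates only stacks of equal
order and is compatible with the constructors. It is \emph{finite} if it has
finitely many classes. It is then given by the tables of the constructors on
classes, that is, by a deterministic bottom-up tree automaton.

\begin{definition}[Regular Set of Configurations]
A congruence \emph{recognises} a set of configurations if membership depends only
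on the control state and the classes of the $m$ stacks. A set is \emph{regular}
if some finite congruence recognises it. Its \emph{index} is the least number of
classes of such a congruence.
\end{definition}

Appendix~\ref{sec:automata} translates between this representation and the tuples
of stack automata used in~\cite{H13}. Given a control state $p_{\rm out}$, let
$T$ be the regular set of all configurations with that control state. The
\emph{global control state reachability problem} asks for a regular
representation of $\Pre^*(T)$. The \emph{control state reachability problem} asks
whether a given $\conf{p_{\rm in},\bot_n,\dots,\bot_n}$ lies in $\Pre^*(T)$. Both
are solved once we can compute $\Pre^*(T)$ for every regular $T$.

\section{Timed CPDSs}
\label{sec:timed}

To cover scope-bounding we let links expire. A reader interested only in ordered
and phase-bounded systems may ignore all timers and ticks.

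Fix $Z\ge1$. A \emph{timer} is a number in $\{0,\dots,Z\}$. \emph{Timed stacks}
are built by the constructors $\nil_k$, $u\tcons{k}{e}v$ and $a^u_{e,d}$, where
$e$ is the timer of the link. The second timer $d$ of a character is needed only
to match a clause in Hague's definition of scope-bounding. Skeletons now include
their timers, and remain finite in number. For
\[
  w=a^{v_0}_{e_0,d}\tcons{1}{e_1}v_1\cdots\tcons{n}{e_n}v_n,
  \qquad e_{n+1}=Z,
\]
the operations that create links are
\begin{equation}\label{eq:timed}
  \op{push}^k_b(w)=w[\,b^{v_k}_{e_k,e_{k+1}}\tcons{1}{Z}s_1],
  \qquad
  \op{copy}_k(w)=w[\,s_{k-1}\tcons{k}{Z}s_k].
\end{equation}
The other operations act as before and leave timers unchanged, with two
provisos. A link may be followed only if its timer is positive, and
$\op{collapse}_k$ with $k<n$ lowers $e_{k+1}$ to $\min(d,e_{k+1})$.

The stack $w\dn$ is obtained by decrementing every positive timer in $w$, at any
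depth, and $w\dn^j$ by doing so $j$ times. Emptiness, untimed sets and untimed
congruences are applied to timed stacks by ignoring the timers. For an untimed
configuration $c$, let $\stamp{c}{e}$ be $c$ with all timers set to $e$. Setting
the timers commutes with the constructors. Hence if $U$ is a regular set of timed
configurations, then $\{c\mid\stamp{c}{e}\in U\}$ is effectively regular.

\begin{definition}[Schedules]
A \emph{tick} $(p,p')$ leads from $\conf{p,w_1,\dots,w_m}$ to
$\conf{p',w_1\dn,\dots,w_m\dn}$. A \emph{schedule} $\sigma$ is a finite sequence
of ticks. For an ordered CPDS, $\Pre_\sigma(T)$ is the set of timed
configurations with a run into $T$ that consists of the ticks of $\sigma$, in
order, interleaved with any number of rule applications.
\end{definition}

\subsection{Bounding the Index}

Fix an ordered CPDS and a regular set $T$ of untimed configurations. Let $\equiv$
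be a finite untimed congruence that recognises $T$ and has $\{\bot_n\}$ as a
class. One is obtained from any congruence recognising $T$ by putting each
subterm of $\bot_n$ in a class of its own. Let $h$ be the number of classes of
$\equiv$.

\begin{theorem}[Bounded Index]\label{thm:index}
From $n,m,Z,|\cP|,|\Sigma|$ and $h$ one can compute a number $N\geq h$ such that
$\Pre_\sigma(T)$ has index at most $N$ for every schedule $\sigma$.
\end{theorem}

Fix $\sigma$, of length $r$. For $0\le t\le r$ let $W_t=\Pre_{\sigma'}(T)$, where
$\sigma'$ is $\sigma$ without its first $t$ ticks. For $t>r$ let $W_t=\emptyset$.

\begin{definition}[Frames and Profiles]
An \emph{$(i,k)$-frame} is a timed configuration with a hole $\Box$ of order
$k\ge 1$, of the form
\[
  K=\conf{p,\;w_1,\dots,w_{i-1},\;
  \Box\tcons{k+1}{e_{k+1}}v_{k+1}\cdots\tcons{n}{e_n}v_n,\;
  w_{i+1},\dots,w_m},
\]
where $w_1,\dots,w_{i-1}$ are empty. The \emph{profile} $\pi^i_t(x)$ of an
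order-$k$ stack $x$ is the set of $(i,k)$-frames $K$ with $K[x]\in W_t$. For
$0\le l\le Z$ we write $x\sim^i_{t,l}x'$ if
\[
  x\equiv x'
  \qquad\text{and}\qquad
  \pi^i_{t+j}(x\dn^j)=\pi^i_{t+j}(x'\dn^j)\quad\text{for all }0\le j<l.
\]
We abbreviate $\sim^i_{t,Z}$ to $\sim^i_t$.
\end{definition}

Following a link to an order-$k$ stack $x$ on stack $i$ always yields $K[x]$ for
an $(i,k)$-frame $K$. This is our only use of the ordering restriction.

An \emph{$(i,l)$-template} $c(\xi)$ is a timed configuration in which some link
targets in stack $i$ have been replaced by a variable $\xi$. These targets may be
at any depth, but they must have the same order, and their links must have timers
at most $l$. We substitute only stacks of that order for $\xi$.

\begin{lemma}[Substitution]\label{lem:subst}
If $c(\xi)$ is an $(i,l)$-template and $x\sim^i_{t,l}x'$, then $c(x)\in W_t$ iff
$c(x')\in W_t$.
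\end{lemma}

\begin{proof}
By symmetry it is enough to prove one implication. We use induction on the length
of a run witnessing $c(x)\in W_t$, for all $t,l,c,x,x'$ at once. If the length is
$0$, then $t=r$ and $c(x)\in T$. Since $x\equiv x'$, also $c(x')\in T$.

Suppose that the run begins with a tick, and let $l'=\max(l-1,0)$. The tick takes
$c(x)$ to $c_1(x\dn)$ and $c(x')$ to $c_1(x'\dn)$, for some $(i,l')$-template
$c_1$. As $x\dn\sim^i_{t+1,l'}x'\dn$, induction gives $c_1(x'\dn)\in W_{t+1}$.
Hence $c(x')\in W_t$.

Suppose that the run begins with a rule. Because $\xi$ occurs only as a link
target, $c(x)$ and $c(x')$ have the same control state and the same skeletons.
Because $x\equiv x'$, the same stacks are empty in both. So the rule also applies
to $c(x')$. There are two cases.
\begin{enumerate}
\item The rule does not follow a link to $\xi$. Then it can be performed on the
  template, and it takes $c(x)$ to $c_1(x)$ and $c(x')$ to $c_1(x')$. Here $c_1$
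  is again an $(i,l)$-template. Indeed, no timer increases, the link to $v_k$ made
  in~\eqref{eq:timed} inherits the timer of the old link to $v_k$, and the fresh
  links with timer $Z$ lead to $s_1$ or $s_k$, which are not $\xi$. By induction
  $c_1(x')\in W_t$, so $c(x')\in W_t$.
\item The rule follows a link to $\xi$. The timer of this link is positive, so
  $l\ge1$ and $\pi^i_t(x)=\pi^i_t(x')$. The rule takes $c(x)$ to $K(x)[x]$ and
  $c(x')$ to $K(x')[x']$, where $K(\xi)$ is a frame that may contain other
  occurrences of $\xi$. Now $K(\xi)[x]$, with the fixed stack $x$ in the hole, is
  an $(i,l)$-template, and $K(x)[x]\in W_t$ has a shorter witness. By induction
  $K(x')[x]\in W_t$. Thus $K(x')\in\pi^i_t(x)=\pi^i_t(x')$, which says that
  $K(x')[x']\in W_t$. Hence $c(x')\in W_t$.\qedhere
\end{enumerate}
\end{proof}

All timers are at most $Z$. In particular, then, we may replace any one link
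target in stack $i$ by a $\sim^i_t$-related stack without changing membership in
$W_t$.

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Let $S$ be the number of skeletons, and order the pairs $(i,k)$
lexicographically. By downward induction on $(i,k)$, we bound the number of
classes of $\sim^i_t$ on order-$k$ stacks, independently of $t$ and $\sigma$.

Let $M$ be a bound for all pairs greater than $(i,k)$, with $M=1$ if there are
none. An $(i,k)$-frame is determined by its control state, its $m$ skeletons
(reading $\Box$ as $\nil_k$), and its components on stacks $i,\dots,m$, since an
empty stack is determined by its skeleton. There are at most $m(n+1)$ of these
components. If one of them lies on stack $j$ and has order $k'$, then
$(j,k')>(i,k)$.

Call two frames \emph{$t$-similar} if they have the same control state and
skeletons, and their corresponding components on each stack $j\ge i$ are
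$\sim^j_t$-related. There are at most $F=|\cP|\,S^m M^{m(n+1)}$ similarity
classes. By Lemma~\ref{lem:subst}, applied to one component at a time, every
$\pi^i_t(x)$ is a union of $t$-similarity classes. So for each $t$ there are at
most $2^F$ profiles. A class of $\sim^i_t$ is determined by a class of $\equiv$
and $Z$ profiles, so there are at most $h\,2^{ZF}$ classes of order $k$. This
completes the induction. Let $M_*$ be the largest of the $mn$ bounds.

Finally, write $w\cong w'$ if $w$ and $w'$ have the same order and replacing one
by the other, anywhere in any configuration, preserves membership in $W_0$. This
is a congruence, and it recognises $W_0$. Suppose that $w$ and $w'$ have the same
skeleton, and that their corresponding components are $\sim^i_0$-related for
every $i$. Wherever $w$ occurs, its components are link targets, so
Lemma~\ref{lem:subst} lets us replace them one at a time. Hence $w\cong w'$.
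Therefore $\cong$ has at most $N=S\,M_*^{m(n+1)}$ classes.
\end{proof}

\subsection{Reachability Analysis}

Two general observations turn the bound into an algorithm.

\begin{lemma}[Common Refinement]\label{lem:common}
Given $N$, one can compute a finite congruence $\approx_N$ on timed stacks that
refines every congruence with at most $N$ classes.
\end{lemma}

\begin{proof}
There are finitely many constructors, and so finitely many tables for them on at
most $N$ classes. List these tables and take their product.
\end{proof}

\begin{lemma}[Computing $\Pre^*$]\label{lem:compute}
Consider a system on timed configurations whose moves are rules, with or without
the ordering restriction, and moves that change the control state and apply $\dn$
to specified stacks. Given a regular set $T$ and a finite congruence $\approx$
that recognises $\Pre^*(T)$, one can compute $\Pre^*(T)$.
\end{lemma}

\begin{proof}
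Refine $\approx$ so that it also recognises $T$ and separates the empty stacks
from the others. Let $U_0=T$, and let $U_{j+1}$ be the least set recognised by
$\approx$ that contains $U_j\cup\Pre(U_j)$. Since $\approx$ recognises
$\Pre^*(T)$, induction gives $U_j\subseteq\Pre^*(T)$. As $\approx$ recognises only
finitely many sets, eventually $U_{j+1}=U_j$. This set contains $T$ and is closed
under $\Pre$, so it equals $\Pre^*(T)$.

To compute $U_{j+1}$, let $w\approx'w'$ if $w$ and $w'$ have the same skeleton,
their corresponding components are $\approx$-related, and $w\dn\approx w'\dn$.
These data can be computed for a stack from those of its immediate subterms, so
$\approx'$ is a computable finite congruence, and it refines $\approx$.
Configurations with the same control state and $\approx'$-related stacks admit
the same moves, with $\approx$-related results. Thus $\approx'$ recognises
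$\Pre(U_j)$, and it suffices to try every move on one representative of each
control state and tuple of $\approx'$-classes.
\end{proof}

\section{Ordered CPDS}
\label{sec:ordered}

\begin{theorem}[Reachability for Ordered CPDSs]\label{thm:ordered}
For an ordered CPDS and a regular set $T$, the set $\Pre^*(T)$ is effectively
regular. In particular, both reachability problems are decidable.
\end{theorem}

\begin{proof}
Take $Z=1$ and the empty schedule $\sigma$. By Theorem~\ref{thm:index} and
Lemmas~\ref{lem:common} and~\ref{lem:compute}, we can compute $\Pre_\sigma(T)$.
If all timers are $1$, then without ticks they remain $1$ and block nothing. Hence
$\Pre^*(T)=\{c\mid\stamp{c}{1}\in\Pre_\sigma(T)\}$.
\end{proof}

\section{Phase-Bounded CPDS}
\label{sec:phase}

\begin{definition}[Phase-Bounded CPDS]
A \emph{phase} is a run whose consuming rules all act on the same stack. A
\emph{$\zeta$-phase-bounded CPDS} is a multi-stack CPDS restricted to
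concatenations of at most $\zeta$ phases.
\end{definition}

\begin{theorem}[Reachability for Phase-Bounded CPDSs]
For a phase-bounded CPDS and a regular set $T$, the set $\Pre^*(T)$ is
effectively regular. In particular, both reachability problems are decidable.
\end{theorem}

\begin{proof}
Let $\cC_i$ be the system with the consuming rules of all stacks other than $i$
deleted. The phases are exactly the runs of the systems $\cC_i$. If we list stack
$i$ first, the ordering restriction on $\cC_i$ is vacuous, so
Theorem~\ref{thm:ordered} applies to it. We can therefore compute $T_0=T$ and
$T_{j+1}=\bigcup_i\Pre^*_{\cC_i}(T_j)$. The required set is $T_\zeta$.
\end{proof}

\section{Scope-Bounded CPDS}
\label{sec:scope}

We first restate Hague's definition in our notation. A \emph{context} of stack
$i$ is a run, possibly of length $0$, that uses only $\cR_i$. A \emph{round}
consists of a context of each of the stacks $1,\dots,m$ in turn. Rounds are
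numbered from $1$.

Stacks carry round numbers in the places where timed stacks carry timers. In
$u\tcons{k}{e}v$, the number $e$ is the \emph{pop-round} of $u$. In $a^u_{e,d}$,
the number $e$ is the \emph{collapse-round} of $a$, and $d$ is the pop-round of
$u$. All numbers are $0$ at the start of a run. In round $z$, the operations
update them as in~\eqref{eq:timed} with $z$ in place of $Z$, and
$\op{collapse}_k$ with $k<n$ replaces $e_{k+1}$ by $d$.

\begin{definition}[Scope-Bounded CPDS]
A \emph{$\zeta$-scope-bounded CPDS} is a multi-stack CPDS restricted to sequences
of rounds in which a link numbered $e$ is followed in round $z$ only if
$z-\zeta\le e$.
\end{definition}

\begin{theorem}[Reachability for Scope-Bounded CPDSs]\label{thm:scope}
For a scope-bounded CPDS and a regular set $T$, the set $\Pre^*(T)$ is
effectively regular. In particular, both reachability problems are decidable.
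\end{theorem}

\begin{proof}
Let $Z=\zeta+1$. We define a system $\cG$ on timed stacks, with control states
$\cP\times\{1,\dots,m\}$ and no ordering restriction. In state $(p,i)$ it may
apply a rule of $\cR_i$, keeping $i$. It may also \emph{switch} to $(p,i+1)$,
reading $m+1$ as $1$, and a switch applies $\dn$ to stack $i$ only.

When a stack has completed $z-1$ contexts, represent each round number $e$ in it
by the timer $\max(0,Z-(z-e))$. Initial numbers become $\zeta$, fresh numbers
become $Z$, and a timer is positive iff $z-\zeta\le e$. Moreover, $d\le e_{k+1}$
holds at every $\op{collapse}_k$ with $k<n$ (Appendix~\ref{sec:rounds}), so $d$ is
the minimum taken by the timed operation. An unfinished round can be completed by
contexts of length $0$. Hence $\conf{p,w_1,\dots,w_m}\in\Pre^*(T)$ iff
$\stamp{\conf{(p,1),w_1,\dots,w_m}}{\zeta}$ lies in $W=\Pre^*_{\cG}(T)$, where
membership in $T$ ignores the second part of the control state. It remains to
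compute $W$.

Choose $\equiv$ for $T$ as in \S\ref{sec:timed}, and let $N$ be the bound of
Theorem~\ref{thm:index} for one stack. The switches cut a run of $\cG$ into
contexts. The \emph{plan} of the run lists, for each context, its stack and its
first and last states in $\cP$. It also lists the $\equiv$-classes
$B_1,\dots,B_m$ of the final stacks. The plan determines whether the run ends in
$T$.

Fix the plan of a run, with initial state $(p,i)$. Let
$(q_1,q_1'),\dots,(q_r,q_r')$ be the first and last states of the contexts of
stack $j$. If $r=0$, put $Y_j=B_j$. Otherwise, working in the one-stack system
$(\cP,\Sigma,\cR_j)$, put
\[
  Y_j=\{w\mid\conf{q_1,w}\in\Pre_\sigma(\{q_r'\}\times B_j)\},
  \qquad
  \sigma=(q_1',q_2)\cdots(q_{r-1}',q_r).
\]
A context reads and changes only its own stack, and the plan fixes the control
state at each switch. A switch after the last context of stack $j$ does not
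affect membership in $B_j$. So the configurations that have a run with this plan
are exactly those in
\[
  \{(p,i)\}\times Y_1\times\dots\times Y_m .
\]
A one-stack system is ordered. By Theorem~\ref{thm:index} and
Lemma~\ref{lem:common}, each $Y_j$ is therefore a union of $\approx_N$-classes,
and $N$ does not depend on the plan. The set $W$ is the union of these products
over all plans that end in $T$. Thus $\approx_N$ recognises $W$, and
Lemma~\ref{lem:compute} computes it.
\end{proof}

In the relaxed notion of scope-bounding~\cite{LN12,LNP20} there are no rounds.
Contexts come in any order, and the age of a link is measured in contexts of its
own stack. To treat it, let $\cG$ start at any stack and switch from $(p,i)$ to
any $(p,i')$. The proof is otherwise unchanged, so Theorem~\ref{thm:scope} holds
for this notion too.

\section{Conclusion}

Global reachability for ordered, phase-bounded and scope-bounded CPDSs follows
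from one substitution lemma and a count of profiles. For fixed $n$ and $m$, the
bound $N$ is a tower of $mn$ exponentials, and the generic algorithm adds a
constant number of further exponentials. By comparison, Hague's estimate for
control state reachability in ordered systems with $n>1$ has height $m(n-1)$. It
would be interesting to reach such bounds by an equally direct argument, and to
find other disciplines under which the surroundings of an uncovered substack can
be ranked.

\appendix

\section{Congruences and Stack Automata}
\label{sec:automata}

The two appendices check that our conventions agree with those of~\cite{H13}.

A \emph{stack automaton} has finitely many states, each with an order between $1$
and $n$. A state of order $k$ accepts $\nil_k$ iff it is final. For $k\ge2$, a
state $q$ of order $k$ accepts $u\cons{k}v$ iff there is a transition $(q,q',Q)$
such that $q'$ accepts $u$ and every state in $Q$ accepts $v$. There may be at
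most one $q'$ for each $q$ and $Q$. A state $q$ of order $1$ accepts
$a^u\cons{1}v$ iff there is a transition $(q,a,Q_{\rm col},Q)$ such that every
state in $Q_{\rm col}$ accepts $u$ and every state in $Q$ accepts $v$.
In~\cite{H13}, a regular set of configurations is a finite union of sets
$\{p\}\times L_1\times\dots\times L_m$, with each $L_i$ accepted from a state of a
stack automaton.

Given such a union, relate two stacks of the same positive order if the same
states accept them, and relate $a^u$ to $a^{u'}$ if $u$ and $u'$ are related. This
is a computable finite congruence that recognises the union.

Conversely, take a finite congruence. The states of order $k$ are the unions $Y$
of classes of order $k$, and $Y$ is final iff $\nil_k\in Y$. Let $B$ range over
the classes of order $k$. For $k\ge2$, take the transitions $(Y,Y',\{B\})$, where
$Y'$ is the set of all $u$ with $u\cons{k}v\in Y$ for $v\in B$. For $k=1$, take
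$(Y,a,\{A\},\{B\})$ for each class $A$ such that $a^u\cons{1}v\in Y$ for $u\in A$
and $v\in B$. By induction on stacks, the state $Y$ accepts exactly the set $Y$.
A set recognised by the congruence is a finite union of sets
$\{p\}\times B_1\times\dots\times B_m$ with each $B_i$ a class, so it has the
required form.\footnote{The systems of~\cite{H13} have no $\op{collapse}_1$, and
$Q_{\rm col}$ there contains only states of order at least $2$. For that format,
replace $\{A\}$ by $\emptyset$ when $A$ has order $1$. The solution to the global
control state reachability problem is unaffected, since changing an annotation
that can never be followed disables no run.}

\section{Pop-Rounds under Collapse}
\label{sec:rounds}

\begin{lemma}
Let $k<n$. In a run with round numbers as in \S\ref{sec:scope}, we have
$d\le e_{k+1}$ whenever $\op{collapse}_k$ is applied.
\end{lemma}

\begin{proof}
For a stack $x$, consider the characters $a^u_{e,d}$ in $x$ that have $u$ of order
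$k$ and do not lie inside an annotation of order greater than $k$. Let $\mu(x)$ be
the largest $d$ among them, or $0$ if there are none. We show that the following
hold throughout the run.
\begin{enumerate}
\item[(a)] Every subterm $u\tcons{k+1}{e}v$ has $\mu(u)\le e$.
\item[(b)] Every subterm $a^u_{e,d}$ with $u$ of order $k$ has $\mu(u)\le d$.
\end{enumerate}
Initially all numbers are $0$. After an operation, we need only check the top
character and the topmost subterm of order $k+1$, since all other subterms of
these two kinds occurred before.

A push keeps $e_{k+1}$, and its new character has
$\mu\le\max(\mu(s_k),e_{k+1})=e_{k+1}$. For $\op{push}^k_b$ this character
satisfies (b), as $\mu(v_k)\le\mu(s_k)\le e_{k+1}$. The link made by
$\op{copy}_{k+1}$ carries the current round, which is at least every other number.
After $\op{collapse}_k$, (a) follows from (b). A pop or collapse of order greater
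than $k$ uncovers an old subterm. Every other operation keeps $e_{k+1}$, preserves
(b), and does not increase $\mu(s_k)$.

When $\op{collapse}_k$ is applied, (a) now gives $d\le\mu(s_k)\le e_{k+1}$.
\end{proof}

\end{document}
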